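\documentclass[]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\B{\mathbb{B}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title{\Large\bf Unbiased sensitivity estimation for stochastic reaction networks with variance independent of stiffness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known unbiased estimators of parameter sensitivities for stochastic reaction networks simulate every reaction event, so they break down when the network has widely separated time-scales. We show that this obstacle can be removed for general networks. We construct an unbiased estimator of the gradient with respect to the logarithms of all the rate constants, whose variance is controlled by the number $R$ of \emph{distinct} states that a path visits. For bounded outputs the variance is at most of order $R^3\log^2R$. The constant does not depend on the network, the rate constants or the observation time, and no ergodicity or time-scale structure is assumed. The cost of a sample is polynomial in $R$ and the number of reactions, and logarithmic in the stiffness. The exponent $3$ is optimal among all methods that access the output by evaluating it. In particular, the largest transient sensitivity of an $n$-state Markov chain is of order $n^{3/2}$, up to a logarithm, whereas at steady state it is known to be at most $n$. We also prove that sensitivities of every order converge under any model reduction for which the expectations converge and the moments of $R$ stay bounded. The proofs rest on a maximum principle for Markov generators with complex rates.
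\end{abstract}

\section{Introduction}

Reactions inside a cell often involve few molecules and proceed at very different speeds. A promoter may switch thousands of times between two transcription events. The first feature calls for a stochastic model, and the second makes that model \emph{stiff}. The rate constants of such a model are seldom known well, so one needs the derivatives of its predictions with respect to them.

Consider $d$ species and $K$ reactions. In state $x\in\N_0^d$, reaction $k$ fires at rate $\theta_k\lambda_k(x)$ and adds $\zeta_k\in\Z^d\setminus\{0\}$ to the state. Here $\theta_k$ is the rate constant, and $\lambda_k$ is any non-negative function that vanishes when $x+\zeta_k\notin\N_0^d$. Let $X_\theta$ be the resulting Markov process, started at $x_0$. For an output $f:\N_0^d\to\R$ and a time $T>0$, we want to estimate
\begin{align}\label{eq:sens}
S_k(\theta)=\theta_k\frac{\partial\Psi}{\partial\theta_k}(\theta),\qquad\text{where}\quad\Psi(\theta)=\E\big(f(X_\theta(T))\big).
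\end{align}
The factor $\theta_k$ makes fast and slow reactions comparable. We will also treat $\partial\Psi/\partial\theta_k$ itself, including at $\theta_k=0$.

Coupled finite differences \cite{RSK,And,AM} and relaxations of Gillespie's algorithm \cite{MZB,BKHG} give biased estimates. The classical unbiased method is the Girsanov, or likelihood ratio, method \cite{PA}. Its variance typically grows in proportion to the number of firings of reaction $k$. Centering helps for large volumes \cite{WR} and for long time averages of a fixed ergodic process \cite{WP}, but it does not give bounds that are uniform in the rates. Gupta and Khammash \cite{GK} introduced a second family of unbiased estimators, developed further in \cite{GK2,GRK}, which remain efficient when $\theta_k$ is small. These still simulate every firing.

The paper \cite{GK} closes by observing that all available methods perform poorly for networks with very different time-scales, and it asks whether a reduced model in the sense of \cite{KK} can be used instead. Its authors later showed \cite{GK3} that first order sensitivities do converge to those of the reduced model when the fast sub-networks are finite and ergodic. Averaged estimators for two time-scales appear in \cite{HNPV}. This route requires the time-scales to be identified beforehand, and it has a bias at every finite separation. It leaves open whether the exact sensitivities of a stiff network are intrinsically hard to estimate.

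We show that they are not. The difficulty is governed by the number $R$ of distinct states on a path, and repeated visits to these states cost almost nothing. Our estimator keeps only the order in which the states were first visited, together with the final state, and multiplies the output by the score of this record. Its variance is at most of order $R^3\log^2R$ (Theorem \ref{thm:main}), and the exponent $3$ cannot be lowered (Theorem \ref{thm:lower}). Under the growth conditions used in \cite{GK}, the variance is bounded while the rate constants of all reactions that do not increase the population range over $[0,\infty)$ (Corollary \ref{cor:uniform}). To our knowledge, no earlier unbiased estimator has such a guarantee.

These theorems also say something new about finite Markov chains. For an $n$-state chain, a relative change $\epsilon$ in the rates changes the stationary distribution by $O(\epsilon n)$, whatever the rates are \cite{OC,OH}; see \cite{TVW} for refinements. At finite times, a bound of the same order is known when all the rates are multiplied by a common factor \cite{Yao}. For general perturbations, the usual time-uniform bounds involve a mixing rate \cite{ZKS}. We obtain $O(\epsilon n^{3/2}\log n)$ at all times, and show that the order $\epsilon n^{3/2}$ does occur.

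Several ingredients are known. Conditioning a likelihood ratio is a standard way to reduce variance \cite{MR}. Finite absorbing chains are used to skip repeated transitions in \cite{Nov,AB} and to truncate the master equation in \cite{MK}. The observation that visited states recur also underlies the algorithm of \cite{GK}. Our contribution is the choice of the record and the proof that its Fisher information does not grow with the stiffness. The method has a clear limitation: a sample costs a high power of $R$, so it does not address large copy numbers. Our results are theoretical, and we report no numerical experiments.

Section 2 states the results and illustrates them. Section 3 gives the algorithm and bounds its cost. Section 4 contains the proofs, and Section 5 lists some remaining questions.

\section{The Main Result}

We write $\|\cdot\|$ for the $1$-norm, $\langle\cdot,\cdot\rangle$ for the Euclidean inner product, and $J=\max_k\|\zeta_k\|$. Let $R_\theta$ be the number of distinct states visited by $X_\theta$ during $[0,T]$, which we call the \emph{range}. A path that explodes has infinite range almost surely. We need one condition on the dynamics and one on the output.

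\begin{condition}\label{cond:range}
The vector $\theta\in(0,\infty)^K$ satisfies this condition with a finite random variable $\bar R\ge1$ if $\P(R_{\theta'}\ge r)\le\P(\bar R\ge r)$ for all $r$ and all $\theta'$ with $\theta_k/2\le\theta_k'\le2\theta_k$, $k=1,\dots,K$.
\end{condition}

\begin{condition}\label{cond:f}
There are $C_f,\alpha\ge0$ such that $|f(x)|\le C_f(1+\|x-x_0\|/J)^\alpha$ for all $x$.
\end{condition}

If only $n$ states are reachable, we can take $\bar R=n$. More generally, call any chosen set of reactions fast and the others slow. If the fast reactions alone can reach at most $n$ states from any given state, then $R_\theta$ is at most $n$ times one plus the number of slow firings. This holds however large the full state space is. Set
\[
\mathcal M(\beta,m)=\E\big(\bar R^{\beta}\log^m(e\bar R)\big).
\]

The \emph{record} of a path is the pair $Z_\theta=(\ell,X_\theta(T))$, where $\ell$ lists the states visited during $[0,T]$ in the order of their first visits. It contains no jump times and no reaction counts. For a possible record $z$, let $|z|$ be the length of its list and let $p_\theta(z)=\P(Z_\theta=z)$. We will see that $p_\theta(z)$ is an entry of the exponential of a finite matrix that is linear in $\theta$. Define
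\begin{align}\label{eq:est}
W_k=\theta_k\frac{\partial}{\partial\theta_k}\log p_\theta(z)\Big|_{z=Z_\theta},\qquad s_k=f(X_\theta(T))\,W_k .
\end{align}
For $\epsilon\in\C$ and $v\in\R^K$, let $\theta(1+\epsilon v)$ be the vector with components $\theta_k(1+\epsilon v_k)$.

\begin{theorem}\label{thm:main}
Assume Conditions \ref{cond:range} and \ref{cond:f}, and let $v\in[-1,1]^K$.
\begin{itemize}
\item[(A)] If $\mathcal M(2\alpha+3,2)<\infty$, then $S_k(\theta)$ exists and equals $\E(s_k)$ for each $k$, and
\begin{align}\label{eq:var}
\E\Big(\Big(\sum_{k=1}^Kv_ks_k\Big)^2\Big)\le C_\alpha\,C_f^2\,\mathcal M(2\alpha+3,2).
\end{align}
The same bound holds for $\sum_k\E(s_k^2)$.
\item[(B)] If $m\ge1$ is an integer and $\mathcal M(\alpha+3m/2,m)<\infty$, then $\Psi$ is $m$ times continuously differentiable near $\theta$, and
\[
\left|\frac{d^m}{d\epsilon^m}\Psi(\theta(1+\epsilon v))\Big|_{\epsilon=0}\right|\le C_{\alpha,m}\,C_f\,\mathcal M(\alpha+3m/2,m).
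\]
\end{itemize}
The constants $C_\alpha$ and $C_{\alpha,m}$ depend only on their subscripts.
\end{theorem}

The network, the rate constants and $T$ enter these bounds only through $\bar R$. For a bounded output and $\bar R=n$, an average of $q$ samples of $s_k$ has mean squared error $O(n^3\log^2(en)/q)$, and it uses $q$ evaluations of $f$. The next result shows that only the logarithm could be improved.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that the following hold for all sufficiently large $n$.
\begin{itemize}
\item[(A)] There are a network with at most $n$ reachable states, values $\theta$ and $T$, and an output with $0\le f\le1$, for which $|S_1(\theta)|\ge cn^{3/2}$.
\item[(B)] For every $q\ge1$ there are a network whose range is always at most $n$, and values $\theta$ and $T$, with the following property. Any randomized algorithm for $S_1(\theta)$ that evaluates $f$ at no more than $q$ states has mean squared error at least $cn^3/q$ for some $f$ with $|f|\le1$. The algorithm may be biased and may know the whole network.
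\end{itemize}
\end{theorem}

Any $n$-state chain is a network with one reaction for each transition. Integrating Theorem \ref{thm:main}(B) therefore shows that, if the rates of two such chains agree up to factors in $[e^{-\epsilon},e^\epsilon]$, then their distributions from a common initial state differ by $O(\epsilon n^{3/2}\log(en))$ in total variation at all times. Theorem \ref{thm:lower}(A) shows that the steady-state bound of order $n$ \cite{OC,OH} fails at finite times.

We next give a structural condition under which the range is controlled. It is a weighted form of the growth condition in \cite{GK}.

\begin{condition}\label{cond:growth}
Each $\lambda_k$ grows at most polynomially. There is a vector $w$ of positive integers such that $\lambda_k$ grows at most linearly for every $k$ in $P=\{k:\langle w,\zeta_k\rangle>0\}$.
\end{condition}

\begin{corollary}\label{cor:uniform}
Assume Conditions \ref{cond:f} and \ref{cond:growth}. Fix $T$ and $\bar\theta>0$, and let
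\[
\Theta=\{\theta\in[0,\infty)^K:\theta_k\le\bar\theta\text{ for all }k\in P\}.
\]
There is a constant $C$ such that, for every $\theta\in\Theta$ and every $k$, the derivative $\partial\Psi/\partial\theta_k$ has an unbiased estimator with
\[
\text{variance at most }\frac{C}{(1+\theta_k)^2}\quad\text{and expected cost at most }C\log(2+\|\theta\|).
\]
The derivative is one-sided if $\theta_k=0$, and cost is counted as in Section 3.
\end{corollary}

The second corollary concerns model reduction.

\begin{corollary}\label{cor:reduction}
Let $\Psi^N$, $N\ge1$, be the expected outputs of a sequence of networks with $K$ reactions, where the networks, outputs and observation times may depend on $N$. Let $O\subset(0,\infty)^K$ be open. Suppose that Conditions \ref{cond:range} and \ref{cond:f} hold for all $N$ and all $\theta\in O$ with the same $\bar R$, $C_f$ and $\alpha$, and that $\bar R$ has all moments.

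If $\Psi^N$ converges pointwise on $O$ to a function $\Psi^\infty$, then $\Psi^\infty$ is smooth, and every partial derivative of $\Psi^N$ converges to that of $\Psi^\infty$, locally uniformly. If $\sup_O|\Psi^N-\Psi^\infty|\le\delta_N\le1$, then the error in each derivative is $O(\delta_N^{1-\eta})$ on compact sets, for every $\eta>0$.
\end{corollary}

For example, under Condition \ref{cond:growth} this applies on bounded sets $O$ to the rates $N^{\beta_k}\theta_k\lambda_k(x)$, where $\beta_k\le0$ for $k\in P$ and the other exponents are arbitrary. Compared with \cite{GK3}, it covers derivatives of all orders and transfers rates of convergence. It needs no information about the fast dynamics beyond the convergence of the expectations.

\begin{remark}
We treat rate constants, but first derivatives in other parameters often reduce to this case. Suppose that propensities $\mu_k(x,\vartheta)$ satisfy the hypotheses of \cite[Theorem 2.3]{GK}, and that $|\partial_\vartheta\mu_k|\le\kappa\mu_k$ at the value of interest. By that theorem, the sensitivity depends only on $\mu_k$ and $\partial_\vartheta\mu_k$ at this value. Split reaction $k$ into two reactions with propensities $(\mu_k\pm\partial_\vartheta\mu_k/\kappa)/2$ and unit rate constants. The sensitivity is then $\kappa$ times the derivative in the direction $v$ with the corresponding entries $\pm1$.
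\end{remark}

We now compare \eqref{eq:est} with the Girsanov estimator $f(X_\theta(T))M_k$. Here $M_k=N_k-\int_0^T\theta_k\lambda_k(X_\theta(t))dt$, and $N_k$ counts the firings of reaction $k$. On the event $\{Z_\theta=z\}$ the path stays in a finite set, so we may differentiate the likelihood ratio under the expectation. This gives $W_k=\E(M_k\mid Z_\theta)$. By Jensen's inequality, the variance of $s_k$ never exceeds that of the Girsanov estimator. The gap can be arbitrarily large.

\begin{example}[Two-state switch]
A single molecule moves according to $\mathcal S_1\rightleftharpoons\mathcal S_2$ and starts in form $\mathcal S_1$. Let $f=1$ in the first form and $f=-1$ in the second, and take $\theta_1=\theta_2=\vartheta$. The Girsanov estimator of $S_1$ has second moment $\E(N_1)\ge\vartheta T/2$. There are only three records, with probabilities
\[
e^{-\theta_1T},\qquad\frac{\theta_1(1-e^{-(\theta_1+\theta_2)T})}{\theta_1+\theta_2},\qquad\frac{\theta_2+\theta_1e^{-(\theta_1+\theta_2)T}}{\theta_1+\theta_2}-e^{-\theta_1T}.
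\]
As $\vartheta T\to\infty$, these formulas show that $s_1\to-1/2$ in mean square. So the variance of our estimator tends to $0$, while that of the Girsanov estimator diverges.
\end{example}

\begin{example}[Gene expression with dimerization]
Consider mass-action kinetics for
\begin{gather*}
G_0\rightleftharpoons G_1,\qquad G_1\to G_1+M,\qquad M\to M+A,\\
M\to\emptyset,\qquad A\to\emptyset,\qquad 2A\rightleftharpoons D.
\end{gather*}
Give $D$ weight $2$ and the other species weight $1$. Then Condition \ref{cond:growth} holds, and $P$ consists of transcription and translation. If these two rate constants are bounded, Corollary \ref{cor:uniform} applies uniformly as the other six range over $[0,\infty)$. We need not know which of them are fast.
\end{example}

\section{Algorithm for estimation of the sensitivities}

We now sample $Z_\theta$ and compute the $W_k$ without simulating individual firings. Fix a list $\ell=(y_1,\dots,y_j)$ of distinct states with $y_1=x_0$. Call $y$ a \emph{new neighbor} if it is not in $\ell$ but is reachable from a member of $\ell$ by one reaction. We form a finite chain whose states are the new neighbors, which are absorbing, and the pairs $(i,x)$ with $1\le i\le j$ and $x\in\{y_1,\dots,y_i\}$. From $(i,x)$, reaction $k$ fires at rate $\theta_k\lambda_k(x)$. Writing $x'=x+\zeta_k$, it leads
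\begin{itemize}
\item to $(i,x')$, if $x'\in\{y_1,\dots,y_i\}$;
\item to $(i+1,x')$, if $i<j$ and $x'=y_{i+1}$;
\item to the absorbing state $x'$, if $i=j$ and $x'$ is a new neighbor.
\end{itemize}
In all other cases the chain is killed. Let $Q_\ell$ be its rate matrix, whose order is at most $j(j+K)$, and let $o=(1,x_0)$. In row $o$ of $e^{TQ_\ell}$, the entry at $(j,x)$ is $p_\theta(\ell,x)$. The entry at a new neighbor $y$ is the probability that the list of $Z_\theta$ begins with $(\ell,y)$. These entries add up to the probability that the list begins with $\ell$.

The following procedure therefore samples $Z_\theta$ exactly.
\begin{enumerate}
\item Start with $\ell=(x_0)$.
\item Choose one of the pairs $(j,x)$ or one of the new neighbors, with probability proportional to its entry in row $o$ of $e^{TQ_\ell}$.
\item If a new neighbor is chosen, append it to $\ell$ and return to step 2. Otherwise return the record $z=(\ell,x)$.
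\end{enumerate}
For the final list, put $Q=Q_\ell$ and identify $z$ with the state $(j,x)$. Write $\theta_k\partial Q/\partial\theta_k=Q_k^+-Q_k^-$, where $Q_k^+\ge0$ is off-diagonal and $Q_k^-\ge0$ is diagonal. Duhamel's formula gives $W_k=W_k^+-W_k^-$, with
\begin{align}\label{eq:W}
W_k^\pm=\frac{\operatorname{tr}(Q_k^\pm G)}{p_\theta(z)},\qquad G=\int_0^Te^{(T-t)Q}\mathbf e_z\mathbf e_o^\top e^{tQ}dt .
\end{align}
Here $\mathbf e_o$ and $\mathbf e_z$ are coordinate vectors. As in \cite{VL}, $G/T$ is the upper right block of the exponential of
$\left(\begin{smallmatrix}TQ&\mathbf e_z\mathbf e_o^\top\\0&TQ\end{smallmatrix}\right)$.
Thus $R_\theta+1$ matrix exponentials yield all $K$ sensitivities.

Approximating these exponentials need not introduce any bias. We charge unit cost for arithmetic, comparisons and integer parts of real numbers, for uniform random numbers, and for operations on states, including the evaluation of $f$ and $\lambda_k$.

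\begin{proposition}\label{prop:cost}
Suppose $R_\theta<\infty$ almost surely. Let $\Lambda$ be the largest total propensity among the visited states, let $m=R_\theta(R_\theta+K)$, and let $0<\delta\le1$. One can sample $Z_\theta$ exactly, together with numbers $\widehat W_k$ satisfying $\E(\widehat W_k\mid Z_\theta)=W_k$ and $|\widehat W_k-W_k|\le\delta$, at expected cost
\[
O\Big(\E\big(R_\theta\,m^3\,[\,m+\log(2+\Lambda T)+\log(1/\delta)\,]\big)\Big).
\]
\end{proposition}

\begin{proof}
We use scaling and squaring with non-negative matrices, as in \cite{XY}. Fix a list, define $m$ and $\Lambda$ from it, and let $b$ be the least integer with $2^b\ge1+\Lambda T$. The matrix $H=2^{-b}T(Q+\Lambda I)$ is non-negative with row sums at most $1$, and $e^{TQ}=e^{-\Lambda T}(e^H)^{2^b}$. The scalar factor cancels in every ratio that we need.

Erasing loops decomposes a walk of length $i$ into a self-avoiding path $\gamma$ of length $|\gamma|<m$ and one closed walk at each vertex of $\gamma$. There are $\binom{i}{|\gamma|}$ choices for the lengths of these closed walks. The closed walks of a given length at a given vertex have total $H$-weight at most $1$. If $H(\gamma)$ denotes the weight of $\gamma$, it follows that
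\begin{align}\label{eq:loop}
\frac{(H^i)_{uu'}}{i!}\le\sum_{\gamma:u\to u',\ |\gamma|\le i}\frac{H(\gamma)}{|\gamma|!\,(i-|\gamma|)!}\le\frac{(e^H)_{uu'}}{((i-m)^+)!}.
\end{align}
Hence a Taylor polynomial of degree $m+b+r+O(1)$, followed by $b$ squarings, gives every entry of $(e^H)^{2^b}$ to relative accuracy $2^{-r}$. The cost is $O(m^3(m+b+r))$. The same argument applies to the block matrix above.

In step 2 we compare a fresh uniform number with at most $m$ cumulative probabilities. At accuracy $2^{-r}$, the comparison is undecided with probability $O(m2^{-r})$. Doubling $r$ until it is decided makes the choice exact, at expected cost $O(m^3(m+b))$.

Finally, \eqref{eq:loop} gives $He^H\le O(m^2)e^H$ entrywise. Since $Q_k^-\le\Lambda I$ and $Q_k^+\le Q+\Lambda I$, formula \eqref{eq:W} gives $W_k^\pm=O(m^22^b)$. So we can compute all the $W_k$ to absolute accuracy $2^{-r}$ at cost $O(m^3(m+b+r))$. Take $\widehat W_k=\delta\lfloor W_k/\delta+U_k\rfloor$ with independent $U_k$ uniform on $[0,1]$, and decide the integer parts by the same doubling procedure. Summing over the lists encountered proves the bound, because $m$ and $\Lambda$ increase with the list.
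\end{proof}

\section{Proof of the main result}

The plan is to show that records of length at most $n$ have bounded total mass when the rate constants undergo \emph{complex} relative perturbations of size
\[
\rho_n=\frac{1}{56\,n^{3/2}}.
\]
The derivative and variance bounds will then follow from analyticity and positivity. We identify $\C$ with $\R^2$, so that $\langle a,y\rangle=\Re(\bar ay)$.

Our first lemma modifies $|y|^2$ slightly so that it has a corner at each of $n$ given points. The corners will absorb the complex perturbation. They can be inserted because $n$ points leave gaps in the circle of directions. Dmitriev and Dynkin \cite{DD} used a related geometric fact to locate the eigenvalues of stochastic matrices.

\begin{lemma}\label{lem:L}
Let $V\subset\C$ have at most $n$ points, and let $\Re s\ge0$. There are functions $L:\C\to\R$ and $u:V\to\C$ such that, for all $a\in V$, $y\in\C$ and $\epsilon\in\C$ with $|\epsilon|\le\rho_n$,
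\begin{itemize}
\item[(A)] $|y|^2\le L(y)\le(1+3/n)|y|^2$;
\item[(B)] $|u(a)|\le7|a|$ and $\langle u(a),sa\rangle\ge|s||a|^2/(4n)$;
\item[(C)] $L(y)-L(a)\ge\langle u(a),(1+\epsilon)(y-a)\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
With $u(0)=0$, the case $a=0$ follows from (A). We may therefore remove $0$ and add points so that $V$ consists of exactly $n$ non-zero points. By complex conjugation we may assume that $\Im s\ge0$.

Set $\eta=n^{-1/2}$. Let $\chi(t)=(1-t/\eta)^+$ for $t\ge0$ and $\chi(t)=0$ for $t<0$. Let $\Delta(\beta)$ be the distance, modulo $2\pi$, from $\beta$ to the set of arguments of the points of $V$. These arguments cut the circle into at most $n$ arcs. If their lengths are $l_i$, then $\int_0^{2\pi}\Delta=\sum_il_i^2/4\ge\pi^2/n$. Consequently
\[
\gamma:=\frac{\eta/2+2\pi\eta}{\int_0^{2\pi}\Delta}\le\frac1\eta .
\]
For $b\in V$ define a continuous $2\pi$-periodic function $\phi_b$ by $\min\phi_b=\eta$ and
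\[
\phi_b'(\beta)=\chi(\beta-\arg b)+\eta-\gamma\Delta(\beta),\qquad\arg b<\beta<\arg b+2\pi .
\]
The choice of $\gamma$ makes the right side integrate to zero. Its positive part integrates to less than $7\eta$, and its only jump on the circle is upward. Hence
\begin{align}\label{eq:phi}
\eta\le\phi_b\le8\eta,\qquad|\phi_b'|\le4/\eta,\qquad\phi_b''\ge-2/\eta,
\end{align}
the last in the sense of distributions. Define also
\[
\psi_b(r)=|b|^2\int_0^{r/|b|-1}\chi(t)\,dt,\qquad h_b(y)=|y|^2\phi_b(\arg y)+\psi_b(|y|).
\]
The function $\psi_b$ vanishes for $r\le|b|$ and is at most $\eta|b|^2/2$. Thus $0\le h_b(y)\le9\eta|y|^2$.

We claim that $h_b(y)+(4/\eta)|y|^2$ is convex. For smooth $\phi$, the Hessian of $|y|^2\phi(\arg y)$ at $y\ne0$, in the orthonormal polar frame, is
\[
\begin{pmatrix}2\phi&\phi'\\ \phi'&2\phi+\phi''\end{pmatrix}.
\]
Under \eqref{eq:phi} its eigenvalues are at least $-6/\eta$. So $|y|^2\phi(\arg y)+(3/\eta)|y|^2$ is convex along segments that avoid $0$, and by continuity along all segments. Mollification preserves \eqref{eq:phi}, so the same holds for $\phi_b$. Moreover $\psi_b(r)+r^2/(2\eta)$ is convex and non-decreasing, so its composition with $|y|$ is convex. This proves the claim.

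Now fix $a\in V$ and put $\beta=\arg a$. Consider the one-sided derivatives $\sigma_\pm=\phi_b'(\beta\pm)$ and $t_\pm=\psi_b'(|a|\pm)/|a|$. Since $\Delta(\beta)=0$, we have
\[
\eta\le\sigma_-\le\sigma_+\le1+\eta,\qquad0\le t_-\le t_+\le1 .
\]
If $a=b$, then $\sigma_+-\sigma_-=t_+-t_-=1$. Set
\[
u_b(a)=\Big(2\phi_b(\beta)+\frac{t_-+t_+}2+i\,\frac{\sigma_-+\sigma_+}2\Big)a .
\]
Then $|u_b(a)|\le18|a|$, and
\begin{align}\label{eq:drift}
\langle u_b(a),sa\rangle\ge\eta(\Re s+\Im s)|a|^2\ge\eta|s||a|^2 .
\end{align}
Write $y-a=(\xi+i\tau)a$ with $\xi,\tau$ real. The one-sided derivative of $h_b$ at $a$ in the direction $y-a$ is
\[
\langle u_b(a),y-a\rangle+\frac{|a|^2}2\big((t_+-t_-)|\xi|+(\sigma_+-\sigma_-)|\tau|\big).
\]
The convexity claim therefore yields
\begin{align}\label{eq:corner}
h_b(y)-h_b(a)\ge\langle u_b(a),y-a\rangle+\tfrac12\mathbf 1_{\{a=b\}}|a||y-a|-\frac4\eta|y-a|^2 .
\end{align}

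Finally define
\[
L(y)=|y|^2+\frac1{4n^{3/2}}\sum_{b\in V}h_b(y),\qquad u(a)=2a+\frac1{4n^{3/2}}\sum_{b\in V}u_b(a).
\]
Part (A) follows from the bound on $h_b$. Part (B) follows from the bound on $u_b$ and from \eqref{eq:drift}. Sum \eqref{eq:corner} over $b$ and use $|y|^2-|a|^2=\langle2a,y-a\rangle+|y-a|^2$. The terms in $|y-a|^2$ cancel because $n/\eta=n^{3/2}$, and we are left with
\[
L(y)-L(a)\ge\langle u(a),y-a\rangle+\frac{|a||y-a|}{8n^{3/2}} .
\]
Since $|\langle u(a),\epsilon(y-a)\rangle|\le7\rho_n|a||y-a|$, this proves (C).
\end{proof}

As the observation time increases, the record evolves as a Markov process. From $z=(\ell,x)$, reaction $k$ fires at rate $\theta_k\lambda_k(x)$ and leads to a record $z^k$. The current state of $z^k$ is $x+\zeta_k$, and this state is appended to the list if it is new. Only finitely many records of length at most $n$ can be reached from the initial record $z_0$. For a function $g$ on them, let
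\[
\B_\theta g(z)=\sum_{k=1}^K\theta_k\lambda_k(x)\big(g(z^k)-g(z)\big),
\]
where $g=0$ on records of length $n+1$. Then $p_\theta(z)=(e^{T\B_\theta})_{z_0z}$ for $|z|\le n$. This formula extends $p_\theta(z)$ to an entire function of $\theta\in\C^K$. We write $\|\cdot\|_\infty$ for the maximum norm and for the associated operator norm.

\begin{proposition}\label{prop:complex}
Let $\theta\in(0,\infty)^K$, and let $\theta'\in\C^K$ satisfy $|\theta_k'-\theta_k|\le\rho_n\theta_k$ for all $k$. There is an absolute constant $C$ such that, for every $T>0$,
\[
\sum_{|z|\le n}|p_{\theta'}(z)|\le Cn^2 .
\]
\end{proposition}

\begin{proof}
Write $\B=\B_{\theta'}$ and $M=126n$. We first show that
\begin{align}\label{eq:res}
\|(s-\B)^{-1}\|_\infty\le M/|s|\qquad\text{for }\Re s\ge0,\ s\ne0 .
\end{align}
It suffices to prove that $\|(s-\B)g\|_\infty\le|s|$ implies $\|g\|_\infty\le M$; by scaling, this also shows that $s-\B$ is injective. Let $m_j$ be the maximum of $|g|$ over records of length $j$, with $m_j=0$ if there are none. In particular $m_{n+1}=0$.

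Fix a list $\ell$ of length $j\le n$. Apply Lemma \ref{lem:L} to the set $V$ of values that $g$ takes on the at most $j$ records with list $\ell$. Among these records choose $z=(\ell,x)$ to maximize $L(g(z))$, and put $a=g(z)$. Parts (C) and (B) of the lemma give
\begin{align*}
\sum_k\theta_k\lambda_k(x)\big(L(g(z^k))-L(a)\big)&\ge\Big\langle u(a),\sum_k\theta_k'\lambda_k(x)\big(g(z^k)-a\big)\Big\rangle\\
&=\langle u(a),sa\rangle-\langle u(a),(s-\B)g(z)\rangle\\
&\ge|s||a|\Big(\frac{|a|}{4n}-7\Big).
\end{align*}
If $|a|>28n$, the left side is positive. Then $L(g(z^k))>L(a)$ for some $k$ with $\lambda_k(x)>0$, and by the choice of $z$ the record $z^k$ must have length $j+1$. Whether or not $|a|>28n$, part (A) now gives
\[
L(a)\le(1+3/n)\max\{28n,m_{j+1}\}^2 .
\]
Every record $z'$ with list $\ell$ satisfies $|g(z')|^2\le L(g(z'))\le L(a)$. Hence
\[
m_j\le(1+3/n)^{1/2}\max\{28n,m_{j+1}\}.
\]
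There are only $n$ possible lengths, so $\|g\|_\infty\le28e^{3/2}n\le M$. This proves \eqref{eq:res}.

A Neumann series around $s=i\omega$ extends \eqref{eq:res} to
\[
\|(s-\B)^{-1}\|_\infty\le2M/|\omega|\qquad\text{for }\Im s=\omega\ne0,\quad-|\omega|/(2M)\le\Re s\le0 .
\]
Let $\Gamma$ consist of the right half of the circle $|s|=1/T$, the two rays $s=-|\omega|/(2M)+i\omega$ with $|\omega|\ge1/T$, and the two horizontal segments that join them. All the eigenvalues of $\B$ lie to the left of $\Gamma$, so
\[
e^{T\B}=\frac1{2\pi i}\int_\Gamma e^{sT}(s-\B)^{-1}ds .
\]
The half circle contributes $O(M)$ to the norm, and the segments contribute $O(1)$. The rays contribute at most a constant times
\[
\int_{1/T}^\infty e^{-\omega T/(2M)}\,\frac M\omega\,d\omega\le2M^2 .
\]
Thus $\|e^{T\B}\|_\infty\le Cn^2$, and the row indexed by $z_0$ gives the result.
\end{proof}

The next lemma converts this bound into bounds on derivatives and on Fisher information, at the price of only a logarithm. Its last step is Glaeser's inequality for non-negative functions \cite{Gl}.

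\begin{lemma}\label{lem:fisher}
Let $(p_z)$ be a finite family of entire functions that are non-negative on $[-1,1]$. Suppose that $\sum_zp_z\le\pi_0$ on $[-1,1]$ and $\sum_z|p_z|\le M$ on the closed unit disc. For an integer $D\ge1$, put $B=\pi_0+M2^{-D}$. Then, for $m\ge1$ and $\epsilon\in[-1/4,1/4]$,
\[
\sum_z|p_z^{(m)}(\epsilon)|\le C_mD^mB,\qquad\sum_{z:\,p_z(0)>0}\frac{p_z'(0)^2}{p_z(0)}\le CD^2B,
\]
where $C$ is absolute and $C_m$ depends only on $m$.
\end{lemma}

\begin{proof}
Let $F=\sum_z\pm p_z$ with arbitrary signs, and let $F_D$ be its Taylor polynomial of degree $D$ at $0$. Cauchy's estimates give $|F-F_D|\le M2^{-D}$ on the disc of radius $1/2$. Hence $|F_D|\le B$ on $[-1/2,1/2]$. Bernstein's inequality says that a polynomial of degree $D$ bounded by $B$ on $[-r,r]$ has derivative at most $DB/\sqrt{r^2-\epsilon^2}$ in absolute value at $\epsilon$. Applying it $m$ times on nested intervals gives $|F_D^{(m)}|\le C_mD^mB$ on $[-1/4,1/4]$. On this interval Cauchy's estimates also give $|(F-F_D)^{(m)}|\le m!\,4^mM2^{-D}$. Choosing the signs proves the first bound.

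Put $\delta=1/(4D)$ and
\[
\kappa_z=|p_z''(0)|+\int_{-\delta}^\delta|p_z'''(\epsilon)|\,d\epsilon+\frac{2p_z(0)}{\delta^2}.
\]
The first bound gives $\sum_z\kappa_z\le CD^2B$. If $p_z(0)>0$, let $t=\sqrt{2p_z(0)/\kappa_z}\le\delta$. We have $|p_z''|\le\kappa_z$ on $[-\delta,\delta]$ and $p_z(\pm t)\ge0$, so
\[
0\le p_z(0)-t|p_z'(0)|+\kappa_zt^2/2=2p_z(0)-t|p_z'(0)| .
\]
Thus $p_z'(0)^2/p_z(0)\le2\kappa_z$, and summing proves the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $j\ge0$ let $E_j$ be the set of records with $2^j\le|z|<2^{j+1}$, and let $\pi_j=\P(\bar R\ge2^j)$. Write $f(z)$ for the value of $f$ at the current state of $z$. That state is within distance $J(|z|-1)$ of $x_0$, so $|f(z)|\le C_f2^{\alpha(j+1)}$ on $E_j$.

Let $U$ be the set of $\theta'$ with $2/3<\theta_k'/\theta_k<3/2$ for all $k$. Fix $\theta'\in U$, put $n=2^{j+1}$, and consider the functions
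\[
\epsilon\mapsto p_{\theta'(1+\rho_n\epsilon v)}(z),\qquad z\in E_j .
\]
By Condition \ref{cond:range} and Proposition \ref{prop:complex}, they satisfy Lemma \ref{lem:fisher} with $\pi_0=\pi_j$ and $M=Cn^2$. Take $D=A(j+1)$, where the integer $A$ will be chosen below, and put $B_j=\pi_j+C2^{-(A-2)(j+1)}$. Let $\partial_v^mp_{\theta'}(z)$ denote the $m$-th derivative of $p_{\theta'(1+\epsilon v)}(z)$ at $\epsilon=0$. After undoing the scaling by $\rho_n$, the lemma gives
\begin{align}
\sum_{z\in E_j}|\partial_v^mp_{\theta'}(z)|&\le C_{m,A}\,2^{3mj/2}(j+1)^mB_j,\label{eq:der}\\
\sum_{z\in E_j,\ p_\theta(z)>0}\frac{(\partial_vp_\theta(z))^2}{p_\theta(z)}&\le C_A\,2^{3j}(j+1)^2B_j.\label{eq:fis}
\end{align}
For $\beta>0$ and $A=\lceil\beta\rceil+3$, we have
\begin{align}\label{eq:sum}
\sum_{j\ge0}2^{\beta j}(j+1)^mB_j\le C_{\beta,m}\,\mathcal M(\beta,m).
\end{align}
Indeed, the terms containing $\pi_j$ sum to the expectation of a sum over $2^j\le\bar R$, which is bounded by a constant times its last term. The other terms have a bounded sum, and $\mathcal M(\beta,m)\ge1$.

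For (B), take $\beta=\alpha+3m/2$. By \eqref{eq:der} and \eqref{eq:sum}, the series
\[
\Psi(\theta')=\sum_{j\ge0}\sum_{z\in E_j}f(z)p_{\theta'}(z)
\]
and its termwise derivatives $\partial_v^i$, $i\le m$, converge absolutely and uniformly in $\theta'\in U$. By polarization, the same holds for all partial derivatives of order at most $m$. Hence $\Psi$ is of class $C^m$ on $U$, and the stated bound follows.

For (A), the moment assumption implies that of (B) with $m=1$. If $p_\theta(z)=0$, the gradient of $p_\theta(z)$ vanishes as well, because $p_{\theta'}(z)\ge0$ for $\theta'$ near $\theta$. Therefore
\[
S_k(\theta)=\sum_{z:\,p_\theta(z)>0}f(z)\,\theta_k\frac{\partial p_\theta(z)}{\partial\theta_k}=\E(s_k).
\]
The left side of \eqref{eq:var} is the sum of $f(z)^2(\partial_vp_\theta(z))^2/p_\theta(z)$ over the same records. So \eqref{eq:var} follows from \eqref{eq:fis} and \eqref{eq:sum} with $\beta=2\alpha+3$. Averaging \eqref{eq:var} over $v\in\{-1,1\}^K$ gives the bound on $\sum_k\E(s_k^2)$.
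\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We combine a clock with an amplifier. The amplifier waits for a run of successes, in the spirit of the finite-memory tests of \cite{HC}. It magnifies a change of parameter by a factor of order $n$, and the clock contributes a further factor of order $\sqrt n$.

Let $r$ be the largest even integer with $2r+2\le n$, and let $N$ be large. The states are $o$, $c_1,\dots,c_r$ and $b_0,\dots,b_r$, and the chain starts at $o$. With the conventions $c_{r+1}=b_0$ and $b_{r+1}=c_1$, the transitions are, for $1\le i\le r$,
\[
o\xrightarrow{N}c_1,\qquad c_i\xrightarrow{r}c_{i+1},\qquad b_0\xrightarrow{2^r\sqrt r}b_1,\qquad b_i\xrightarrow{\vartheta N}b_{i+1},\qquad b_i\xrightarrow{N}b_0 .
\]
To realize this as a network with $d=1$, label the states by integers so that $b_1,\dots,b_r,c_1$ are consecutive. The transitions with rate $\vartheta N$ then form one reaction, with $\zeta_1=1$ and $\theta_1=\vartheta$. Each other transition is a separate reaction. Let $f$ be the indicator of $\{c_1,\dots,c_{r/2}\}$.

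A \emph{lap} runs from one entrance into $c_1$ to the next. A departure from $b_0$ reaches $c_1$ before returning to $b_0$ with probability $(\vartheta/(1+\vartheta))^r$. The total time spent at $b_0$ during a lap is thus exponential with mean
\[
\mu(\vartheta)=\frac1{\sqrt r}\Big(\frac{1+\vartheta}{2\vartheta}\Big)^r .
\]
The time spent at $o,b_1,\dots,b_r$ during any fixed number of laps tends to $0$ as $N\to\infty$. Put $\kappa=\lfloor r/2000\rfloor$ and $T=\kappa(1+\mu(1))+1/4$. For large $r$, define $\vartheta'>1$ by $\mu(\vartheta')=\mu(1)-1/(2\kappa)$. This means that
\[
\Big(\frac{1+\vartheta'}{2\vartheta'}\Big)^r=1-\frac{\sqrt r}{2\kappa},\qquad\text{so that}\quad\vartheta'=1+O(r^{-3/2}).
\]

Consider the times at which $c_1$, $c_{r/2+1}$ and $b_0$ are first entered in lap $\kappa+1$. As $N\to\infty$ they converge in distribution to sums of independent exponential variables. For $\vartheta\in\{1,\vartheta'\}$, each limit has variance at most $(2\kappa+1)/r\le1/500$. By Chebyshev's inequality, it is at distance at least $1/4$ from its mean with probability less than $1/30$. For $\vartheta=1$, the first two means are $T-1/4$ and $T+1/4$. For $\vartheta=\vartheta'$, the last two means have these values.

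Hence, for large $N$, the expected output exceeds $3/4$ at $\vartheta=1$ and is below $1/4$ at $\vartheta=\vartheta'$. By the mean value theorem there is a value $\vartheta\in(1,\vartheta')$ at which the sensitivity $S^*=S_1(\theta)$ satisfies $|S^*|\ge cn^{3/2}$. This proves (A).

For (B), take $2q$ disjoint copies of all the states other than $o$. From $o$, let the chain enter the state $c_1$ of each copy at rate $N/(2q)$. The range is still at most $n$. On copy $i$, multiply the previous output by $\sigma_i$, where $\sigma_1,\dots,\sigma_{2q}$ are independent uniform signs. The sensitivity is now $S^*\sum_i\sigma_i/(2q)$. After $q$ evaluations of $f$, at least $q$ signs remain unobserved, and these are still independent and uniform. The conditional variance of the sensitivity is therefore at least $(S^*)^2/(4q)$. The mean squared error is at least this large on average over the signs, and hence for some choice of them. Decreasing $c$ gives (B).
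\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
Only reactions in $P$ increase $\langle w,X_\theta\rangle$. They do so by bounded amounts, at a total rate that is at most linear in $\langle w,X_\theta\rangle$. Thus $Y=\sup_{t\le T}\langle w,X_\theta(t)\rangle$ is stochastically dominated by the value at time $T$ of a linear birth process with immigration. The same birth process works for all $\theta$ with $\theta_i\le2\bar\theta+1$ for $i\in P$. Each of its moments is finite and is bounded by a polynomial in the initial state. Since $R_\theta\le(1+Y)^d$, Condition \ref{cond:range} holds throughout $\Theta$ with a single $\bar R$ that has all moments, once reactions with zero rate constant are deleted. Also $\Lambda$ is at most $\|\theta\|$ times a polynomial in $Y$. Proposition \ref{prop:cost} with $\delta=1$ therefore gives an expected cost of $O(\log(2+\|\theta\|))$.

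If $\theta_k\ge1$, use $f(X_\theta(T))\widehat W_k/\theta_k$. By Theorem \ref{thm:main}(A), it is unbiased and its second moment is at most $C/\theta_k^2$.

If $\theta_k<1$, we use the integral form \cite{GRK} of the sensitivity formula of \cite{GK}, whose proof we recall. Let $g^h(x,t)$ be the expected output at time $t$ from the initial state $x$, with rate constants $\theta+h\mathbf e_k$. For $-\theta_k\le h\le1$ and $t\le T$, it solves the backward equation and grows polynomially in $x$, uniformly in $h$ and $t$. Dynkin's formula for $g^h(X_\theta(t),T-t)$, justified by the moments of $Y$, gives
\begin{multline*}
\Psi(\theta+h\mathbf e_k)-\Psi(\theta)\\
=h\int_0^T\E\Big(\lambda_k(X_\theta(t))\big[g^h(X_\theta(t)+\zeta_k,T-t)-g^h(X_\theta(t),T-t)\big]\Big)dt .
\end{multline*}
The same identity for other initial states and times shows that $g^h\to g^0$ pointwise as $h\to0$. By dominated convergence, $\partial\Psi/\partial\theta_k$ equals the integral above with $h=0$.

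Now draw $t$ uniformly from $[0,T]$ and sample $\xi=X_\theta(t)$. If $\lambda_k(\xi)=0$, return $0$. Otherwise sample the states $\xi'$ and $\xi''$ reached after time $T-t$ from $\xi+\zeta_k$ and from $\xi$, and return $T\lambda_k(\xi)(f(\xi')-f(\xi''))$. This estimator is unbiased. The moment bounds show that its second moment is bounded uniformly on $\Theta$. Drawing the three states by the algorithm of Section 3 gives the stated cost.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reduction}]
By Theorem \ref{thm:main}(B) and polarization, every partial derivative of $\Psi^N$ is bounded on compact subsets of $O$, uniformly in $N$. The Arzel\`a--Ascoli theorem gives the smoothness of $\Psi^\infty$ and the convergence of all derivatives. For the rate, let $F=\Psi^N-\Psi^\infty$ and $m'>m$. Finite differences of step $h$ and Taylor's formula bound each derivative of $F$ of order $m$, on a compact set, by $C(\delta_Nh^{-m}+h^{m'-m})$ for all small $h$. Take $h$ to be a small constant times $\delta_N^{1/m'}$, and take $m'\ge m/\eta$.
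\end{proof}

\section{Conclusions and Future Work}

We have shown that exact sensitivities of stochastic reaction networks can be estimated with a variance that depends on the dynamics only through the number of distinct states visited. Stiffness affects only the cost of a sample, and only logarithmically. The dependence of the variance on the range is optimal up to two logarithmic factors. The same analysis justifies differentiating reduced models to every order, and it identifies $3/2$ as the exponent for the largest transient sensitivity of a finite Markov chain.

Three questions remain. First, we do not know whether the logarithms in Theorem \ref{thm:main} are needed. Second, we have not optimized the cost of a sample. The matrices $Q_\ell$ are sparse and block triangular, and consecutive ones share most of their blocks, which an implementation should exploit. Third, the range is large when copy numbers are large or when many fast modules act in parallel. Theorem \ref{thm:lower} rules out a better power of the range for general networks, so further progress in those cases will have to use the structure of the propensities or of the output.

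\end{document}
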